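\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title[A Short Proof of the Gamow Expansion]{A Short Proof of the Gamow Expansion for a Periodically Driven Delta Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Hamiltonian $H=-\partial_x^2\pm2\delta(x)(1+2r\cos\omega t)$ we give a short proof of Huang's expansion of the wave function into finitely many Gamow terms and a Borel summable part. It applies to all amplitudes and frequencies and to all integrable initial data of compact support. It consists of one reduction to a finite linear system and one shift of contour.

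We also correct the original statement: the expansion has no $t^{-1/2}$ term. Resonances are treated with their multiplicities, and are shown to be simple for small amplitude or high frequency.
\end{abstract}

\maketitle

\section{Introduction}

Gamow vectors describe the exponentially decaying part of a metastable state. Costin and Huang \cite{CH} used Borel summation to separate this part from the dispersive one for static potentials, and Huang \cite{H} did so for a delta potential whose strength oscillates in time. Complete ionization for that model goes back to \cite{CCLR}. Related expansions are given in \cite{CCL04} for bounded potentials, in \cite{CLS} for a dipole field, and in \cite{CCL18} for the oscillating delta well started in its bound state.

In this paper we reprove the main theorem of \cite{H}. The original argument uses a family of compact operators on a weighted space, the analytic Fredholm theorem, a discrete Wronskian, and large $p$ asymptotics that require $C^2$ data. The argument of \cite{CCL18} combines compact operators with continued fractions. We instead solve for all high harmonics by a single geometric series, which converges uniformly on the whole unbounded region swept out by the contour. What remains is a finite linear system, so Cramer's rule gives the continuation. Moreover, the slowly decaying part of the solution has neither poles nor jumps across the cuts. Every series in the expansion therefore converges geometrically, whatever the smoothness of the data.

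Several ingredients are borrowed. The recurrence for the Laplace transform, the exclusion of poles by taking imaginary parts, and the shape of the contour follow \cite{CCLR,H}. The uniformizing variable is that of \cite{CCL04}, where rapid convergence of the sum over the cuts is also stated. Eliminating high modes is the classical Schur complement method, and \cite{H} uses geometric series on the tails of the homogeneous recurrence. The simplification comes from applying this elimination once, to the inhomogeneous recurrence, and reading off all the needed properties from it.

\section{Setting and Main Results}

We study
\begin{equation}\label{eq}
i\psi_t=-\psi_{xx}-2\delta(x)a(t)\psi,\qquad a(t)=\beta+2r\cos\omega t,
\end{equation}
with $\beta,r$ real, $r\ne0$ and $\omega>0$. The well of \cite{H} is $\beta=1$, $r>0$, and the barrier is $\beta=-1$, $r<0$. The initial value $\psi_0$ is integrable and supported in $[-M,M]$. As usual for point interactions (cf.\ \cite{CLS,HMN}), \eqref{eq} is understood in Duhamel's form, \eqref{duh} below. We write $\hat\psi(x,p)$ for the Laplace transform in $t$ and set $y(p)=\hat\psi(0,p)$.

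Given $|\theta|<\pi/4$, we define $\sqrt p$ by $\theta-\pi<\arg p\le\theta+\pi$ and put
\[
\kappa(p)=\sqrt{-i}\,\sqrt p=e^{-i\pi/4}\sqrt p=-i^{3/2}\sqrt p .
\]
The \emph{cuts} are the rays $in\omega-e^{i\theta}[0,\infty)$, $n\in\Z$. Subscripts $+$ and $-$ denote boundary values on their upper and lower sides.

A series $\sum_{l\ge0}C_lt^{-3/2-l}$ is \emph{Borel summable} in the direction $\theta$ if $\sum_l C_lq^{l+1/2}/\Gamma(l+\frac32)$ converges near $0$ and continues analytically, with at most exponential growth, to a sector around $e^{i\theta}\R_+$. Its Borel sum is the Laplace integral of this function along that ray.

\begin{Theorem}\label{thm}
The following hold for all but finitely many $\theta\in(-\pi/4,\pi/4)$.

\textup{(i)} The function $y$ continues meromorphically to the complement of the cuts. It has no poles on either side of a cut, and near $in\omega$ it is analytic in $\sqrt{p-in\omega}$. Its poles lie in finitely many arrays $-\lambda_j+i\omega\Z$, $1\le j\le K$, with $\Re\lambda_j>0$.

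\textup{(ii)} For all $x\in\R$ and $t>0$,
\begin{multline}\label{main}
\psi(x,t)=\sum_{j=1}^K\mathcal G_j(x,t)
-\frac1{2\pi i}\sum_{n\in\Z}\int_0^{e^{i\theta}\infty}
e^{i^{3/2}\sqrt{-q+in\omega}\,|x|+in\omega t-qt}\varphi_n(-q)\,dq\\
-\frac1{2\pi i}\int_0^{e^{i\theta}\infty}F(x,-q)e^{-qt}\,dq ,
\end{multline}
with all sums and integrals absolutely convergent. Here
\begin{align*}
\mathcal G_j(x,t)&=\sum_{n\in\Z}\ \Res_{p=-\lambda_j+in\omega}e^{i^{3/2}\sqrt p\,|x|+pt}y(p),\\
\varphi_n(p)&=y_+(p+in\omega)-y_-(p+in\omega)\qquad(n\neq0),\\
\varphi_0(p)&=y_+(p)-e^{2\kappa(p)|x|}y_-(p),\\
F(x,p)&=\frac{2i\sinh(\kappa(p) x)}{\kappa(p)}\int_{x\xi>0}\sinh(\kappa(p)\xi)\,\psi_0(\xi)\,d\xi .
\end{align*}
In particular $\sqrt p\,F$ is entire in $\sqrt p$.

\textup{(iii)} Let $\mu_j$ be the highest order of a pole in the $j$-th array, and let $A_{j,n}$ be the Laurent coefficient of $y$ of order $-\mu_j$ at $-\lambda_j+in\omega$. Then $A_{j,n}=O(2^{-|n|})$ and
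\begin{equation}\label{recA}
\bigl(\sqrt{-i}\sqrt{-\lambda_j+in\omega}-\beta\bigr)A_{j,n}=rA_{j,n-1}+rA_{j,n+1}.
\end{equation}
If $\mu_j=1$, then $\mathcal G_j$ is the Gamow vector
\begin{equation}\label{gamow}
\sum_{n\in\Z}e^{i^{3/2}\sqrt{-\lambda_j+in\omega}\,|x|}A_{j,n}e^{-\lambda_jt+in\omega t}.
\end{equation}
In general $e^{\lambda_jt}\mathcal G_j$ is a polynomial in $t$ with time-periodic coefficients, and the leading term of $\mathcal G_j$ is $t^{\mu_j-1}/(\mu_j-1)!$ times \eqref{gamow}.

\textup{(iv)} We have
\[
\psi(x,t)=\sum_{n\in\Z}e^{in\omega t}\sum_{l\ge0}C_{n,l}(x)t^{-3/2-l}+\sum_{j=1}^K\mathcal G_j(x,t),
\]
where each series in $l$ is Borel summable in the direction $\theta$ and stands for its Borel sum. In particular $\psi(x,t)=O(t^{-3/2})$ as $t\to\infty$.
\end{Theorem}

\begin{Corollary}\label{cor}
Each $\mathcal G_j$ solves \eqref{eq}.
\end{Corollary}

\begin{Proposition}\label{simple}
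Let $\beta=1$. All $\mu_j$ equal $1$ if $|r|$ is sufficiently small (depending on $\omega$), and also if $\omega\ge54(1+2|r|)^2$.
\end{Proposition}

\begin{Remark}\label{rem}
Apart from its weaker hypothesis on $\psi_0$, Theorem \ref{thm} differs from the printed form of \cite[Theorem 1]{H} in three respects.

(a) That statement contains a term $\bigl(i^{3/2}r\int\psi_0\bigr)t^{-1/2}$. By (iv) it must be deleted. We locate the error in Section \ref{sec:disc}.

(b) Its recurrence has $\sqrt{i+in\omega-\lambda_j}$ in place of the root in \eqref{recA}. The extra $i$ is left over from a shift of variable made in the proof there.

(c) It writes every $\mathcal G_j$ in the form \eqref{gamow}, which presupposes simple poles. Simplicity is proved in \cite{H} only for small $r$, and Proposition \ref{simple} recovers that case. We do not prove it for all parameters. Part (iii) gives the correct term for a pole of any order; such powers of $t$ also appear in \cite{CCL04,CLS}.
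\end{Remark}

\section{Proof of Main Results}

\subsection{Integral form of the equation}

With $G(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t}$, Duhamel's form of \eqref{eq} is
\begin{equation}\label{duh}
\psi(x,t)=\int G(x-\xi,t)\psi_0(\xi)\,d\xi+2i\int_0^tG(x,t-\tau)a(\tau)\psi(0,\tau)\,d\tau .
\end{equation}
At $x=0$ this is a Volterra equation of Abel type, and the $l$-th term of its Picard series is at most $C^{l+1}t^{(l-1)/2}/\Gamma(\frac{l+1}2)$. Hence there is a unique solution with $\psi(0,\cdot)$ locally integrable. It is continuous for $t>0$, and $|\psi(x,t)|\le Ct^{-1/2}e^{c_0t}$ for some $c_0>0$.

The Laplace transform of $G$ is $e^{-\kappa|x|}/(2i\kappa)$, where $\kappa=\kappa(p)$. So for $\Re p>c_0$,
\[
\hat\psi(x,p)=\frac1{2i\kappa}\int e^{-\kappa|x-\xi|}\psi_0(\xi)\,d\xi
+\frac{e^{-\kappa|x|}}{\kappa}\bigl[\beta y(p)+ry(p-i\omega)+ry(p+i\omega)\bigr].
\]
Setting $x=0$, and then eliminating the bracket, we get
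\begin{gather}
(\kappa-\beta)y(p)-ry(p-i\omega)-ry(p+i\omega)=b(\kappa),\label{rec}\\
\hat\psi(x,p)=e^{-\kappa|x|}y(p)+h(x,\kappa),\label{full}
\end{gather}
where
\[
b(\kappa)=\frac1{2i}\int e^{-\kappa|\xi|}\psi_0(\xi)\,d\xi,\qquad
h(x,\kappa)=\int\frac{e^{-\kappa|x-\xi|}-e^{-\kappa(|x|+|\xi|)}}{2i\kappa}\,\psi_0(\xi)\,d\xi .
\]
Both $b$ and $h$ are entire in $\kappa$. The integrand of $h$ vanishes for $x\xi\le0$, and the addition formula for $\cosh$ gives
\begin{equation}\label{hF}
h(x,\kappa)-h(x,-\kappa)=F(x,p).
\end{equation}

\subsection{Solving the recurrence}

Equation \eqref{rec} links the points $p=ik^2+in\omega$, $n\in\Z$. We let $k$ range over the closed, star-shaped set
\[
\D=\{k:\ |\Re k^2|\le\tfrac34\omega+|\Im k^2|\}.
\]
Analyticity on $\D$ means analyticity in a neighborhood of it. Using principal roots, define
\[
\kappa_0=k,\qquad \kappa_n=\sqrt{n\omega+k^2},\qquad\kappa_{-n}=-i\sqrt{n\omega-k^2}\qquad(n>0).
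\]
These functions are analytic on $\D$, and all except $\kappa_0$ are even in $k$. For every $n\in\Z$,
\begin{equation}\label{kap}
|\kappa_n|^2\ge\max\bigl(|n|\omega/6,\ |\Im k^2|\bigr),\qquad \Re\kappa_n\ge-|k| .
\end{equation}
The first bound follows from $\kappa_n^2=k^2+n\omega$, since $\sqrt2\,|k^2+n\omega|\ge|n|\omega-|\Re k^2|+|\Im k^2|\ge(|n|-\frac34)\omega$. For the second, the numbers $|\kappa_n(k)\mp\kappa_n(0)|$ have product $|k|^2$, and the first of them is at most the second. Thus $|\kappa_n(k)-\kappa_n(0)|\le|k|$, while $\Re\kappa_n(0)\ge0$.

We work in $\ell^\infty(\Z)$. Let $(VY)_n=\beta Y_n+rY_{n-1}+rY_{n+1}$, so that $\|V\|\le v:=|\beta|+2|r|$. Then \eqref{rec} takes the form
\begin{equation}\label{sys}
\kappa_nY_n-(VY)_n=b_n,\qquad b_n=b(\kappa_n),\quad n\in\Z .
\end{equation}
By \eqref{kap}, $\mathbf b=(b_n)$ is an analytic $\ell^\infty$-valued function with $\|\mathbf b\|\le\|\psi_0\|_1e^{M|k|}$.

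\begin{Lemma}\label{lem}
There is a finite set $Z\subset\D$, disjoint from the closed fourth quadrant, such that \eqref{sys} has a unique bounded solution $Y(k)$ for each $k\in\D\setminus Z$. This solution is meromorphic on $\D$, and:

\textup{(a)} $\|Y(k)\|\le Ce^{M|k|}$ on any subset of $\D$ at positive distance from $Z$;

\textup{(b)} $Y=W+E$, where $W$ is analytic on $\D$ and even in $k$, and $|E_n(k)|\le C2^{-|n|}\|Y(k)\|$.
\end{Lemma}

\begin{proof}
By \eqref{kap} we can fix $N\ge0$ so that $|\kappa_n|\ge2v$ for all $|n|>N$ and all $k\in\D$. Let $J$ be the diagonal operator with entries $1/\kappa_n$ for $|n|>N$ and $0$ otherwise. Then $\|JV\|\le\frac12$.

Let $u$ be the truncation of $Y$ to $|n|\le N$. The equations \eqref{sys} with $|n|>N$ say that $Y=u+J(VY+\mathbf b)$, that is,
\begin{equation}\label{split}
Y=E+W,\qquad E=\sum_{l\ge0}(JV)^lu,\qquad W=\sum_{l\ge0}(JV)^lJ\mathbf b .
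\end{equation}
The function $W$ is analytic. It is even because it does not involve $\kappa_0$. Each factor $JV$ enlarges the support of a sequence by at most one step, so
\begin{equation}\label{decay}
|E_n|\le2^{N+1-|n|}\|u\| .
\end{equation}
This is the decomposition in (b).

Inserting \eqref{split} into the equations with $|n|\le N$ gives a square linear system for $u\in\mathbb C^{2N+1}$ with analytic coefficients. Let $d(k)$ be its determinant and $Z$ the zero set of $d$ in $\D$. Off $Z$, \eqref{sys} has a unique bounded solution, given by Cramer's rule and \eqref{split}. At a point of $Z$, the homogeneous system has a bounded solution $A\ne0$, which decays geometrically by \eqref{decay}. This cannot happen in either of two regions.

If $|\Im k^2|\ge4v^2$, then $|\kappa_n|\ge2v$ for all $n$. Every bounded solution of \eqref{sys} then obeys
\begin{equation}\label{far}
\|Y\|\le\|\mathbf b\|/v ,
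\end{equation}
and taking $\mathbf b=0$ gives $A=0$.

If $k$ lies in the closed fourth quadrant, then $\Im\kappa_n\le0$ for all $n$, strictly for $n<0$. Since $V$ is Hermitian,
\[
\sum_n\Im\kappa_n\,|A_n|^2=\Im\sum_n(VA)_n\overline{A_n}=0 .
\]
So $A_n=0$ for $n<0$. As $r\ne0$, the recurrence forces $A=0$.

In particular $d(0)\ne0$, so $Y$ is meromorphic and the points of $Z$ are isolated. They lie in the compact set $\D\cap\{|\Im k^2|\le4v^2\}$, so $Z$ is finite. Part (a) follows from continuity on this compact set and from \eqref{far} outside it.
\end{proof}

\subsection{Analytic continuation of $\hat\psi$}

Fix $\theta\in(-\pi/4,\pi/4)$ such that the line $\ell=e^{i(\pi/4+\theta/2)}\R$ misses $Z$. Since $0\notin Z$, this excludes only finitely many angles. Put
\[
U_n(k)=e^{-\kappa_n|x|}Y_n(k)+h(x,\kappa_n).
\]
From now on $x$ is fixed and constants may depend on it. By \eqref{sys}, $|\kappa_nY_n|\le v\|Y\|+\|\mathbf b\|$. Hence \eqref{kap} and Lemma \ref{lem}(a) give, at positive distance from $Z$,
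\begin{equation}\label{U}
|U_n(k)|\le C(1+|n|)^{-1/2}e^{(M+|x|)|k|}.
\end{equation}

Use oblique coordinates $i\nu-e^{i\theta}s$ in the complex plane, with $\nu,s$ real. The cuts are then $\{\nu\in\omega\Z,\ s\ge0\}$. Let $S$ be the strip $|\nu|<\frac34\omega$. For $z\in S$ the point $k=\kappa(z)$ lies in $\D$, because $k^2=\nu-s\sin\theta+is\cos\theta$. Also $\kappa_n(k)=\kappa(z+in\omega)$: for $n\ne0$ both sides are analytic square roots of $n\omega-iz$ on $S$, and they agree at $z=0$.

If $z\in S$ and $\Re z>c_0$, then $k$ is in the fourth quadrant, and $(y(z+in\omega))_n$ is a bounded solution of \eqref{sys}. Uniqueness and \eqref{full} give
\begin{equation}\label{cont}
y(z+in\omega)=Y_n(\kappa(z)),\qquad\hat\psi(x,z+in\omega)=U_n(\kappa(z)).
\end{equation}
The right sides are meromorphic on $S$ minus its cut. The strips $S+in\omega$ cover the plane. Neighboring ones overlap in a strip that contains no cut and meets $\Re p>c_0$. So \eqref{cont} defines a single continuation to the cut plane.

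At the point $z=-q$ of the cut, $\kappa(z)$ takes the values $\pm e^{i\pi/4}\sqrt q$ on the upper and lower sides. These lie on $\ell$, so there are no poles on the cuts. Analyticity of $Y$ at $k=0$ gives the behavior at $in\omega$. A pole requires $\kappa(z)\in Z$. This leaves finitely many $z\in S$, and all have $\Re z<0$ because $Z$ avoids the closed fourth quadrant. Part (i) of the theorem is proved. We choose the representatives $-\lambda_j$ in $S$.

\subsection{Proof of Theorem \ref{thm}}

We first show that residues and jumps decay geometrically in $n$. Since $W$ and $h$ have no poles, the residue of $e^{pt}\hat\psi$ at $-\lambda_j+in\omega$ is
\begin{equation}\label{res}
\frac1{2\pi i}\oint e^{(z+in\omega)t-\kappa(z+in\omega)|x|}E_n(\kappa(z))\,dz ,
\end{equation}
taken over a fixed small circle about $-\lambda_j$. By \eqref{kap} and Lemma \ref{lem} this is $O(2^{-|n|})$, and the sum over $n$ is $\mathcal G_j$. In the same way, the coefficients of the principal part of $Y_n$ are $O(2^{-|n|})$. Taking the most singular coefficient in \eqref{sys} gives \eqref{recA}. Expanding the exponential in \eqref{res} about $z=-\lambda_j$ gives the rest of (iii).

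The jump of $\hat\psi$ at the point $in\omega-q$ of the $n$-th cut is
\[
\Phi_n(q)=U_n(k)-U_n(-k),\qquad k=e^{i\pi/4}\sqrt q .
\]
For $n\ne0$ both $\kappa_n$ and $W_n$ are even, so $\Phi_n=e^{-\kappa_n|x|}\bigl(E_n(k)-E_n(-k)\bigr)$. Lemma \ref{lem}, together with \eqref{U} for $n=0$, yields
\begin{equation}\label{jump}
|\Phi_n(q)|\le C2^{-|n|}e^{(M+|x|)\sqrt{|q|}} .
\end{equation}
Since $Z$ is finite and misses $\ell$, this holds in a disc about $k=0$ and in a sector around the ray $q\in e^{i\theta}\R_+$.

We now shift the contour. Fix $c>c_0$ and $t>0$, and consider the half-strip
\[
n\omega<\nu<(n+1)\omega,\qquad \Re p<c .
\]
It contains one point of each array, and $\hat\psi$ is continuous up to its boundary. Let $I_n^\pm$ be the integral of $e^{pt}\hat\psi_\pm$ along the half-line $\nu=n\omega$, $\Re p\le c$, oriented to the left. By \eqref{U}, the integrand is $O(e^{C\sqrt s-st\cos\theta})$ as $s\to\infty$. The residue theorem therefore shows that the upward integral over the right edge equals $2\pi i\sum\Res+I_n^+-I_{n+1}^-$. Summing over $-L\le n<L$ gives
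\begin{equation}\label{shift}
\int_{\gamma_L}e^{pt}\hat\psi\,dp=2\pi i\sum\Res
-\sum_{|n|<L}e^{in\omega t}\int_0^{e^{i\theta}\infty}\Phi_n(q)e^{-qt}\,dq+I_{-L}^+-I_L^- ,
\end{equation}
where $\gamma_L$ is the segment $\Re p=c$, $|\nu|\le L\omega$.

In $I_n^\pm$ the variable $k$ runs over a fixed segment in the fourth quadrant and over half of $\ell$. By \eqref{U}, the last two terms of \eqref{shift} are thus $O(L^{-1/2})$. By \eqref{res} and \eqref{jump}, the right side converges as $L\to\infty$, locally uniformly in $t>0$. The left side converges to $2\pi i\,\psi(x,t)$ as a distribution in $t$, by Fourier inversion for the integrable function $e^{-ct}\psi(x,t)\mathbf 1_{t>0}$. Both limits are continuous, so for every $t>0$
\begin{equation}\label{final}
\psi(x,t)=\sum_{j=1}^K\mathcal G_j(x,t)-\frac1{2\pi i}\sum_{n\in\Z}e^{in\omega t}\int_0^{e^{i\theta}\infty}\Phi_n(q)e^{-qt}\,dq .
\end{equation}
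By the definition of $\varphi_n$ and by \eqref{hF},
\[
\Phi_n(q)=e^{-\kappa(-q+in\omega)|x|}\varphi_n(-q)+\delta_{n0}F(x,-q),
\]
so \eqref{final} is \eqref{main}. The integral of $F$ converges separately, since $F=O(e^{C\sqrt{|q|}})$. This proves (ii).

Finally, $\Phi_n$ is an odd analytic function of $k$ near $0$. It therefore has a convergent expansion $\sum_{l\ge0}c_{n,l}(x)q^{l+1/2}$. In view of \eqref{jump}, the $n$-th integral in \eqref{final} is by definition the Borel sum of $\sum_l\Gamma(l+\frac32)c_{n,l}(x)t^{-3/2-l}$. The Schwarz lemma and \eqref{jump} also give $\sum_n|\Phi_n(q)|\le C\sqrt{|q|}\,e^{C\sqrt{|q|}}$ on the ray, whence $\psi=O(t^{-3/2})$. This proves (iv). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The sum of the terms \eqref{res} may be differentiated termwise, and each term solves the free equation for $x\ne0$. Since $\mathbf b$ has no poles, the jump of $\partial_x\mathcal G_j$ at $x=0$ is
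\[
-2\sum_n\Res_{z=-\lambda_j}e^{(z+in\omega)t}\kappa_nY_n
=-2\sum_n\Res_{z=-\lambda_j}e^{(z+in\omega)t}(VY)_n=-2a(t)\mathcal G_j(0,t).
\]
This is the condition imposed by the delta potential.
\end{proof}

\subsection{Resonances for small $r$ or large $\omega$}

This subsection is not needed for Theorem \ref{thm}.

\begin{proof}[Proof of Proposition \ref{simple}]
Suppose $\mu_j\ge2$. Let $A\ne0$ and $B$ be the two most singular Laurent coefficients of $Y$, as a function of $z$, at $-\lambda_j$. Both decay geometrically. Since $d\kappa_n/dz=-i/(2\kappa_n)$, \eqref{sys} gives $\kappa_nA_n=(VA)_n$ and $\kappa_nB_n-(VB)_n=iA_n/(2\kappa_n)$. Multiplying the second equation by $A_n$ and summing, we obtain from the symmetry of $V$
\begin{equation}\label{null}
\sum_nA_n^2/\kappa_n=0 .
\end{equation}
Normalize $A$ so that $A_m=\|A\|=1$ for some $m$. Then $|\kappa_m-1|\le2|r|$.

If $\omega\ge54v^2$, then $|\kappa_n|\ge3v$ for $n\ne0$. Hence $m=0$ and $|\kappa_0|\le v$, and \eqref{decay} holds with $N=0$. The term $n=0$ of \eqref{null} has modulus at least $1/v$, and the others total at most $8/(9v)$. This is a contradiction.

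Now fix $\omega$ and suppose \eqref{null} holds along a sequence $r\to0$. Since $\kappa_n^2-1=(n-m)\omega+O(r)$, the numbers $|\kappa_n-1|$ with $n\ne m$ are bounded away from $0$. The recurrence then gives $\sup_{l\le n}|A_l|\le C|r||A_{n+1}|$ for $n<m$, and the mirror image of this for $n>m$. Thus $|A_n|\le(C|r|)^{|n-m|}$.

By \eqref{kap}, equation \eqref{null} is now possible only if $m\ne0$ and $A_0^2/k\to-1$. Then $k\to0$, and so $m\omega=1$. For $0\le n<m$ we have $(\sqrt{n\omega}-1+o(1))A_n=rA_{n+1}$, so $A_0^2/|A_0|^2\to1$. It follows that $k/|k|\to-1$. But $k=\kappa(-\lambda_j)$ has argument between $-7\pi/8$ and $3\pi/8$, again a contradiction.
\end{proof}

\section{Further Discussion}\label{sec:disc}

\subsection{The $t^{-1/2}$ term}

In \cite{H} one subtracts from $y$ the free contribution $f(0,p)=b(\kappa)/\kappa$, and the recurrence for the difference is written with the source term $(1+2r)f(0,p)$. The correct source term is
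\[
f(0,p)+rf(0,p-i\omega)+rf(0,p+i\omega).
\]
The discrepancy produces a spurious singularity $-2rf(0,p)$ of $y$ at the origin, and with it the term in Remark \ref{rem}(a). In \eqref{rec} the source term is entire in $\kappa$, and no such singularity arises. The rate $t^{-3/2}$ agrees with the results of \cite{CCL04,CCL18}.

\subsection{Number and order of the resonances}

For the evolution started in the bound state, \cite[Theorem 1]{CCL18} states that there is exactly one array of poles, and that they are simple, at every amplitude. The computations in \cite{H} suggest that the principal sheet carries at most one array, and for some amplitudes none. We have used neither statement, and our argument does not decide whether a multiple pole can occur outside the range of Proposition \ref{simple}.

\subsection{The barrier and several harmonics}

The proof of Theorem \ref{thm} does not use the signs of $\beta$ and $r$, so it includes the barrier. It also applies to any nonconstant real trigonometric polynomial $a(t)=\sum_{|l|\le P}a_le^{il\omega t}$ with $a_P\ne0$. One takes $(VY)_n=\sum_la_lY_{n-l}$ and $v=\sum_l|a_l|$. The operator $V$ is still Hermitian, and a solution of the homogeneous recurrence that vanishes for $n<0$ still vanishes identically. The only changes are that $2^{-|n|}$ becomes $2^{-|n|/P}$ and that \eqref{recA} reads $\kappa_nA_{j,n}=(VA_j)_n$.

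\begin{thebibliography}{9}

\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko, \emph{Evolution of a model quantum system under time periodic forcing: conditions for complete ionization}, Comm. Math. Phys. 221 (2001), 1--26.

\bibitem{CCL04} O. Costin, R. D. Costin and J. L. Lebowitz, \emph{Time asymptotics of the Schr\"odinger wave function in time-periodic potentials}, J. Stat. Phys. 116 (2004); arXiv:math-ph/0608030.

\bibitem{CCL18} O. Costin, R. D. Costin and J. L. Lebowitz, \emph{Nonperturbative time dependent solution of a simple ionization model}, Comm. Math. Phys. 361 (2018); arXiv:1706.07129.

\bibitem{CH} O. Costin and M. Huang, \emph{Gamow vectors and Borel summability}, arXiv:0902.0654.

\bibitem{CLS} O. Costin, J. L. Lebowitz and C. Stucchio, \emph{Ionization in a 1-dimensional dipole model}, arXiv:math-ph/0609069.

\bibitem{HMN} T. Hmidi, A. Mantile and F. Nier, \emph{Time-dependent delta-interactions for 1D Schr\"odinger Hamiltonians}, arXiv:0903.5452.

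\bibitem{H} M. Huang, \emph{Gamow vectors in a periodically perturbed quantum system}, arXiv:0904.4040. Our comments refer to the arXiv text.

\end{thebibliography}

\end{document}
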